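\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{{\rm d}}
\newcommand{\cM}{\mathcal M}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{A short proof of a stability criterion for e--processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bessaih, Kapica and Szarek proved that an averagely bounded and concentrating
Feller semigroup with the e--property is asymptotically stable. We give a short,
self-contained proof, which needs the e--property at one point only. An extremal
argument shows that any two trajectories merge. Merging and Baire's theorem then
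give tightness. We also recover the application to the GOY and Sabra shell models.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the following theorem of
H. Bessaih, R. Kapica and T. Szarek \cite[Theorem 1]{BKS} (see also \cite{BKS14}):
a Feller semigroup on a Polish space which has the e--property, is averagely
bounded and is concentrating at some point $z$, is asymptotically stable.

The theorem belongs to the lower bound technique of A. Lasota and J. Yorke
\cite{LY}, and its proof in \cite{BKS} has two independent parts. The first shows
that trajectories merge, by an inductive decomposition of two measures into
geometric sums. The second produces an invariant measure from estimates on
Ces\`aro averages and a recursive construction of a test function, for which it
refers to \cite{LS}. Later criteria \cite{SW, WW, GLLL, LW} relax the assumptions
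on the space or the regularity of the semigroup, or start from a different
hypothesis. What they have in common is the lower bound
$$
\inf_{x}\,\liminf_{t\to\infty}P_t^*\delta_x(B(z,\ep))>0\qquad\text{for all }\ep>0 .
$$
This bound is uniform in the starting point and holds at all large times, while the
hypotheses of \cite{BKS} offer neither feature directly. S. W\c{e}drychowicz and
A. Wi\'snicki \cite[Theorem 4.2]{WW} show that the two sets of hypotheses are
equivalent, but they pass to the lower bound by quoting the theorem of \cite{BKS}.

Our proof rests on two observations. First, the inductive decomposition can be
replaced by a single step, applied to a pair of measures which nearly maximizes
their asymptotic distance minus a penalty for their mass. Second, merging should be
proved first and then used to obtain existence. It says that $P_t^*\delta_z$ is
itself almost invariant for large $t$, so that no Ces\`aro average has to be formed
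and no Krylov--Bogolyubov argument is needed. Apart from Baire's theorem we use
only the basic facts on weak convergence found in \cite{Bill}.

Several ingredients are borrowed. Removing equal masses near $z$ is the idea of
\cite{LY}, and comparing the remainders with the original trajectory is that of
\cite{BKS}. Counting separated compact sets comes from \cite{LS, BKS}. The category
argument, which replaces the recursive construction of a test function, is the one
used by S. Saks \cite{Saks} for the Vitali--Hahn--Saks theorem. General results of
this uniform boundedness type are applied to the e--property in \cite{HSWZ}.

In \cite[Theorem 4]{BKS} the criterion is applied to two shell models of
turbulence, and the e--property is obtained by Malliavin calculus. For completeness
we prove that result too. We check the e--property at the origin by the generalized
coupling method of \cite{GMR, KS}, and we claim no novelty for this method.

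Section 2 contains the whole proof of the criterion. The remaining two sections
concern only the application: Section 3 describes the shell models and Section 4
proves their stability.

\section{Criterion on Stability}

Let $(X,\rho)$ be a complete separable metric space and let $B(x,r)$ denote its
open balls. We write $L_b(X)$ for the bounded Lipschitz functions, $\cM_1$ for the
Borel probability measures, $\cM_1^A$ for those with support in $A$, and
$\langle\varphi,\mu\rangle=\int\varphi\,\dd\mu$. Let $(P_t)_{t\ge0}$ be a
stochastically continuous Markov semigroup on $X$ with the Feller property, so that
each $P_t$ preserves bounded continuous functions. The dual operators, given by
$\langle\varphi,P_t^*\mu\rangle=\langle P_t\varphi,\mu\rangle$, act on finite Borel
measures and preserve order and total mass. The semigroup is \emph{asymptotically
stable} if there is $\mu_*\in\cM_1$ such that $P_t^*\mu_*=\mu_*$ for all $t$, and
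$P_t^*\mu\to\mu_*$ weakly as $t\to\infty$ for all $\mu\in\cM_1$.

\begin{definition}
The semigroup has the \emph{e--property at $z$} if
$$
\lim_{y\to z}\,\sup_{t\ge0}|P_t\varphi(y)-P_t\varphi(z)|=0
\qquad\text{for all }\varphi\in L_b(X).
$$
It has the \emph{e--property} if this holds at every point.
\end{definition}

\begin{definition}
The semigroup is \emph{averagely bounded} if to each $\ep>0$ and each bounded set
$A$ there corresponds a bounded Borel set $D$ with
$$
\limsup_{T\to\infty}\frac1T\int_0^TP_s^*\mu(D)\,\dd s>1-\ep
\qquad\text{for all }\mu\in\cM_1^A .
$$
\end{definition}

\begin{definition}
The semigroup is \emph{concentrating at $z$} if to each ball $U$ centred at $z$ and
each bounded set $D$ there corresponds $\alpha>0$ such that every pair
$\mu_1,\mu_2\in\cM_1^D$ admits a time $t>0$ with $P_t^*\mu_i(U)\ge\alpha$, $i=1,2$.
\end{definition}

In Lemma \ref{return} and the two propositions below we assume that $(P_t)_{t\ge0}$
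is averagely bounded, is concentrating at $z$ and has the e--property at $z$. The
first two assumptions are used only in the lemma.

\begin{lemma}\label{return}
Let $\mu\in\cM_1$, $m\in(0,1]$, and let $U$ be a ball centred at $z$. There is
$\gamma>0$ with the following property. If $t\ge0$ and $\nu_1,\nu_2\le P_t^*\mu$ are
measures of mass at least $m$, then for some $s>0$ we have
$P_s^*\nu_i(U)\ge\gamma$, $i=1,2$.
\end{lemma}

\begin{proof}
Take a closed ball $A$ with $\mu(X\setminus A)<m/4$. Average boundedness, applied
with $\ep=m/4$ to the normalized restriction of $\mu$ to $A$, gives a closed ball
$D$ such that $P_r^*\mu(X\setminus D)<m/2$ for arbitrarily large $r$. Let $\alpha$ be
the concentration constant for $U$ and $D$, and put $\gamma=\alpha m/2$.

Given $t,\nu_1,\nu_2$, choose such an $r>t$. Since $P_{r-t}^*\nu_i\le P_r^*\mu$, we
have $P_{r-t}^*\nu_i(D)>m/2$. Now apply concentration to the normalized
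restrictions of $P_{r-t}^*\nu_1$ and $P_{r-t}^*\nu_2$ to $D$.
\end{proof}

\begin{proposition}\label{merge}
For all $\varphi\in L_b(X)$ and $\mu_1,\mu_2\in\cM_1$,
$$
\lim_{t\to\infty}\langle P_t\varphi,\mu_1-\mu_2\rangle=0 .
$$
\end{proposition}

\begin{proof}
We may assume that $0\le\varphi\le1$. Fix $\ep>0$ and a ball $U$ centred at $z$ on
which every $P_t\varphi$ has oscillation at most $\ep$. Put $\mu=(\mu_1+\mu_2)/2$.
Call a pair of measures $(\nu_1,\nu_2)$ \emph{admissible} if they have equal mass
and $\nu_1,\nu_2\le P_t^*\mu$ for some $t\ge0$. For such a pair let
$$
J(\nu_1,\nu_2)=\limsup_{t\to\infty}|\langle P_t\varphi,\nu_1-\nu_2\rangle|
-2\ep\,\nu_1(X).
$$
Then $J(\nu_1,\nu_2)\le\nu_1(X)\le1$, and $J$ does not change when $P_s^*$ is applied
to both measures. Let $M$ be the supremum of $J$ over admissible pairs.

Suppose that $M>0$, and take $\gamma$ from Lemma \ref{return} with $m=M/2$. Choose an
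admissible pair with $J(\nu_1,\nu_2)>\max\{M/2,\,M-\ep\gamma\}$. Both measures have
mass greater than $M/2$, so the lemma gives $s>0$ and measures
$\theta_i\le P_s^*\nu_i$ of mass $\gamma$ carried by $U$. Remove them. The pair which
remains is admissible. The penalty drops by $2\ep\gamma$, while
$|\langle P_t\varphi,\theta_1-\theta_2\rangle|\le\ep\gamma$ for all $t$. Hence
$$
J(P_s^*\nu_1-\theta_1,\,P_s^*\nu_2-\theta_2)\ge J(\nu_1,\nu_2)+\ep\gamma>M,
$$
a contradiction. Thus $M\le0$. For the admissible pair $(\mu_1/2,\mu_2/2)$ this gives
$\limsup_{t\to\infty}|\langle P_t\varphi,\mu_1-\mu_2\rangle|\le2\ep$, and $\ep$ was
arbitrary.
\end{proof}

Taking $\mu_1=P_s^*\delta_z$ and $\mu_2=\delta_z$ we obtain
\begin{equation}\label{shift}
\lim_{t\to\infty}\big(P_{t+s}\varphi(z)-P_t\varphi(z)\big)=0
\qquad\text{for }\varphi\in L_b(X),\ s\ge0 .
\end{equation}

\begin{proposition}\label{tight}
The family $\{P_t^*\delta_z:t\ge0\}$ is tight.
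\end{proposition}

\begin{proof}
Suppose it is not. Then there is $\ep>0$ such that for every compact $K$ some
$P_t^*\delta_z$ gives mass greater than $\ep$ to $\{x:\rho(x,K)>2\ep\}$. (Otherwise
take an offending compact set $K$ for each $\ep=\eta2^{-j}$, $j\ge1$, and intersect
their closed $2\ep$-neighbourhoods. The intersection is closed and totally bounded,
hence compact, and has mass at least $1-\eta$ for every $t$.) By inner regularity we
can therefore choose, one after another, times $t_n$ and compact sets $K_n$ at mutual
distances at least $2\ep$ with $P_{t_n}^*\delta_z(K_n)>\ep$.

The functions $h_n=\max\{0,\,1-\rho(\cdot,K_n)/\ep\}$ are positive on disjoint sets,
and $P_{t_n}h_n(z)>\ep$. For every $S\subset\N$ the sum $h_S=\sum_{n\in S}h_n$ is also
the supremum of its terms. So $0\le h_S\le1$ and $h_S$ is $1/\ep$-Lipschitz.

Regard $S$ as a point of the compact space $\{0,1\}^{\N}$. For fixed $t$ and $y$ the
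map $S\mapsto P_th_S(y)$ is continuous, because $\sum_nP_th_n(y)\le1$. Hence the sets
$$
F_j=\big\{S:\ |P_th_S(y)-P_th_S(z)|\le\ep/4
\ \text{ for all }t\ge0,\ y\in B(z,1/j)\big\}
$$
are closed. They cover $\{0,1\}^{\N}$ by the e--property at $z$, so by Baire's theorem
some $F_j$ contains a cylinder. In particular there are $n_0$ and
$S\subset\{1,\dots,n_0\}$ such that $S$ and $S\cup\{n\}$ belong to $F_j$ for all
$n>n_0$. Since $h_n=h_{S\cup\{n\}}-h_S$, it follows that
$$
P_{t_n}h_n\ge\ep/2\quad\text{on }U:=B(z,1/j),\qquad\text{for all }n>n_0 .
$$
Let $I$ be a set of $N$ integers greater than $n_0$. By \eqref{shift}, as
$t\to\infty$,
$$
1\ge\sum_{n\in I}P_th_n(z)
=\sum_{n\in I}\langle P_{t_n}h_n,P_t^*\delta_z\rangle+o(1)
\ge\frac{N\ep}{2}\,P_t^*\delta_z(U)+o(1).
$$
As $N$ is arbitrary, $P_t^*\delta_z(U)\to0$. But Lemma \ref{return}, with
$\mu=\delta_z$, $m=1$ and $\nu_1=\nu_2=P_t^*\delta_z$, shows that
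$\limsup_{t\to\infty}P_t^*\delta_z(U)>0$.
\end{proof}

\begin{theorem}\label{main}
Suppose that $(P_t)_{t\ge0}$ is averagely bounded and concentrating at $z\in X$. If it
has the e--property, or merely the e--property at $z$, then it is asymptotically
stable.
\end{theorem}

\begin{proof}
By Proposition \ref{tight} and Prokhorov's theorem, $P_{r_n}^*\delta_z$ converges
weakly to some $\mu_*\in\cM_1$ along a sequence $r_n\to\infty$. For
$\varphi\in L_b(X)$ and $s\ge0$, the Feller property and \eqref{shift} give
$$
\langle P_s\varphi-\varphi,\mu_*\rangle
=\lim_{n\to\infty}\big(P_{r_n+s}\varphi(z)-P_{r_n}\varphi(z)\big)=0 .
$$
So $\mu_*$ is invariant. Proposition \ref{merge}, applied to any $\mu\in\cM_1$ and to
$\mu_*$, now gives $\langle\varphi,P_t^*\mu\rangle\to\langle\varphi,\mu_*\rangle$ for
all $\varphi\in L_b(X)$. This is weak convergence.
\end{proof}

\noindent{\bf Remark.} Average boundedness was used only through the weaker
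inequality $\limsup_{t\to\infty}P_t^*\mu(D)>1-\ep$, and no integral over time was
formed. With this weaker hypothesis the proof applies without stochastic continuity,
and also in discrete time.

\section{The models}

\subsection{The GOY and Sabra nonlinearities}

We keep the setting of \cite{BKS}. Let $H$ be the space of square summable complex
sequences $(u_n)_{n\ge1}$, viewed as a real Hilbert space with scalar product
$(u,v)={\rm Re}\sum u_nv_n^*$ and norm $|\cdot|$. Fix $k_0>1$ and put $k_n=k_02^n$,
$(Au)_n=k_n^2u_n$, $V={\rm D}(A^{1/2})$ and $\|u\|=|A^{1/2}u|$. Note that
$|u|\le\|u\|\le|Au|$. For real $a,b$ the GOY nonlinearity is
$$
[B(u,v)]_n=i\big(ak_{n+1}u_{n+1}^*v_{n+2}^*+bk_nu_{n-1}^*v_{n+1}^*
-ak_{n-1}u_{n-1}^*v_{n-2}^*-bk_{n-1}u_{n-2}^*v_{n-1}^*\big),
$$
and the Sabra nonlinearity is
$$
[B(u,v)]_n=i\big(ak_{n+1}u_{n+1}^*v_{n+2}+bk_nu_{n-1}^*v_{n+1}
+ak_{n-1}u_{n-1}v_{n-2}+bk_{n-1}u_{n-2}v_{n-1}\big),
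$$
where coordinates with index $0$ or $-1$ vanish. In both cases, for $u\in H$ and
$v\in V$,
\begin{equation}\label{B}
(B(u,v),v)=0,\qquad |B(u,v)|\le\kappa|u|\,\|v\|,
\qquad\text{where }\kappa=\tfrac52|a|+\tfrac32|b| .
\end{equation}
The identity follows by shifting the index in the last two terms, and the inequality
by estimating the four terms separately.

\subsection{Well-posedness}

Let $\nu>0$, and let $Q\ne0$ be diagonal with entries $q_n$, only finitely many of
them nonzero. Let $W$ be a cylindrical Wiener process on the real Hilbert space $H$,
so that the real and imaginary parts of its coordinates are independent Brownian
motions. Put $q=\max|q_n|$ and $\sigma^2=2\sum|q_n|^2$. The model is
\begin{equation}\label{shell}
\dd u=[-\nu Au+B(u,u)]\,\dd t+Q\,\dd W,\qquad u(0)=x\in H .
\end{equation}
We shall also couple it to the equation
\begin{equation}\label{nudged}
\dd v=[-\nu Av+B(v,v)+\lambda\Pi(u-v)]\,\dd t+Q\,\dd W,\qquad v(0)\in H,
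\end{equation}
where $\Pi$ is the projection onto the first $N$ coordinates and
$0\le\lambda\le\nu k_{N+1}^2$.

We quote one standard result \cite[Theorem 2.4]{CM}: equation \eqref{shell} has a
unique adapted solution $u^x$ with paths in $C([0,T];H)\cap L^2(0,T;V)$ for all $T$,
and the same holds for the system \eqref{shell}--\eqref{nudged} on $H\times H$. (The
cited theorem allows a bounded linear term in the drift.) The solutions of
\eqref{shell} define a stochastically continuous Markov semigroup
$P_t\varphi(x)=\E\varphi(u^x(t))$. By It\^o's formula,
\begin{equation}\label{energy}
|u^x(t)|^2+2\nu\int_0^t\|u^x\|^2\,\dd s=|x|^2+\sigma^2t+M(t),
\qquad M(t)=2\int_0^t(u^x,Q\,\dd W).
\end{equation}

The difference $w=u-v$ satisfies $w'=-\nu Aw-\lambda\Pi w+B(w,u)+B(v,w)$, and
$\nu\|w\|^2+\lambda|\Pi w|^2\ge\lambda|w|^2$. So \eqref{B} gives
$\frac12\frac{\dd}{\dd t}|w|^2\le(\kappa\|u\|-\lambda)|w|^2$, and path by path
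\begin{equation}\label{FP}
|u(t)-v(t)|\le|u(0)-v(0)|\,\xi(t),\qquad
\xi(t)=\exp\Big(-\lambda t+\kappa\int_0^t\|u\|\,\dd s\Big).
\end{equation}
The case $\lambda=0$ yields the Feller property. It also shows that two solutions of
\eqref{shell} with the same initial point agree wherever their noise paths agree.

\section{Stability of the model}

We assume that for some $N\ge0$
\begin{equation}\label{cond}
q_1,\dots,q_N\ne0\qquad\text{and}\qquad\nu^{3/2}k_{N+1}^2>\kappa\sigma .
\end{equation}
This is implied by the hypothesis of \cite[Theorem 4]{BKS}, which asks that
$q_1,\dots,q_N\ne0$ and
\begin{equation}\label{BKScond}
4^N>\frac{2C^2q^2}{\nu^3}+\frac{\Tr QQ^*}{2q^2},
\end{equation}
where $C$ is a constant such that $|B(u,v)|\le C\|u\||v|$. Indeed, taking for $u$ and
$v$ the second and third unit vectors gives $C^2\ge a^2+4b^2$, so $\kappa\le4C$. Also
$\sigma^2\le2\Tr QQ^*$, whether the trace is taken over the real or the complex
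numbers. By \eqref{BKScond} and the inequality between arithmetic and geometric means,
$$
\nu^{3/2}k_{N+1}^2>4\cdot4^N\nu^{3/2}>8C(\Tr QQ^*)^{1/2}\ge\kappa\sigma .
$$

\begin{lemma}\label{eprop}
Under \eqref{cond} the semigroup $(P_t)_{t\ge0}$ has the e--property at $0$.
\end{lemma}

\begin{proof}
Let $u=u^0$ and $\lambda=\nu k_{N+1}^2$. In \eqref{energy} we have
$\langle M\rangle(t)\le4q^2\int_0^t\|u\|^2\dd s$. For each $c>0$ the process
$M-c\langle M\rangle$ is a.s.\ bounded above, since $\exp(2cM-2c^2\langle M\rangle)$
is a positive supermartingale. Taking $c=\nu/(4q^2)$ we see that
$\nu\int_0^t\|u\|^2\dd s-\sigma^2t$ is a.s.\ bounded above. By the Cauchy--Schwarz
inequality, $\limsup_{t\to\infty}t^{-1}\int_0^t\|u\|\,\dd s\le\sigma/\sqrt\nu$. Hence,
by \eqref{cond}, the process $\xi$ in \eqref{FP} a.s.\ decays exponentially.

Let $v$ solve \eqref{nudged} with $v(0)=x\neq0$, and put $g=\lambda Q^{-1}\Pi(u-v)$,
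the inverse being taken on the range of $\Pi$. Then $v$ solves \eqref{shell} with
$W+\int_0^{\cdot}g\,\dd s$ in place of $W$. By \eqref{FP}, $|g|\le c_1|x|\xi$ for a
constant $c_1$, and $\xi$ does not depend on $x$. Therefore the stopping time
$\tau=\inf\{t:\int_0^t|g|^2\dd s\ge|x|\}$ satisfies $\PP(\tau<\infty)\to0$ as $x\to0$.
Set
$$
\widehat W(t)=W(t)+\int_0^{t\wedge\tau}g\,\dd s,\qquad
Z=\exp\Big(-\int_0^\tau(g,\dd W)-\frac12\int_0^\tau|g|^2\,\dd s\Big).
$$
Since $\int_0^\tau|g|^2\dd s\le|x|$, we have $\E Z=1$ and $\E Z^2\le e^{|x|}$. By
Girsanov's theorem $\widehat W$ is a cylindrical Wiener process under $Z\,\dd\PP$. Let
$\widehat u$ be the solution of \eqref{shell} which starts at $x$ and is driven by
$\widehat W$. Then $P_t\varphi(x)=\E[Z\varphi(\widehat u(t))]$, and $\widehat u=v$ on
$\{\tau=\infty\}$. If $0\le\varphi\le1$ is $L$-Lipschitz, it follows that for all $t$
$$
|P_t\varphi(x)-P_t\varphi(0)|\le(e^{|x|}-1)^{1/2}+\PP(\tau<\infty)
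+\E\min\Big\{1,\,L|x|\sup_{s\ge0}\xi(s)\Big\}.
$$
The right-hand side does not depend on $t$ and tends to $0$ as $x\to0$.
\end{proof}

The next two lemmas are those of \cite{BKS}, and they follow from the usual energy
estimates.

\begin{lemma}\label{avb}
The semigroup $(P_t)_{t\ge0}$ is averagely bounded.
\end{lemma}

\begin{proof}
From \eqref{energy}, after localization,
$2\nu\int_0^T\E|u^x(s)|^2\dd s\le|x|^2+\sigma^2T$. If $\mu$ is supported in
$\{|x|\le r\}$, Chebyshev's inequality gives
$$
\frac1T\int_0^TP_s^*\mu(\{|y|>R\})\,\dd s\le\frac{r^2/T+\sigma^2}{2\nu R^2},
$$
and it remains to take $R$ large.
\end{proof}

\begin{lemma}\label{conc}
The semigroup $(P_t)_{t\ge0}$ is concentrating at $0$.
\end{lemma}

\begin{proof}
Let $T,\delta>0$ with $\kappa\delta\le\nu/2$. As $AQW$ is a finite-dimensional
Brownian motion, the event $\{\sup_{t\le T}|AQW(t)|\le\delta\}$ has some probability
$\alpha>0$. On this event, by \eqref{B}, the process $y=u^x-QW$ satisfies for $t\le T$
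$$
\frac12\frac{\dd}{\dd t}|y|^2
\le-\nu|y|^2+\nu\delta|y|+\kappa\delta(|y|+\delta)|y|
\le-\frac\nu4|y|^2+\frac94\nu\delta^2 .
$$
Hence $|u^x(T)|\le e^{-\nu T/4}|x|+4\delta$ there. Given $\ep,r>0$, choose $T$ and
$\delta$ so that $e^{-\nu T/4}r+4\delta<\ep$. Then $P_T^*\mu(\{|y|<\ep\})\ge\alpha$ for
every $\mu\in\cM_1$ supported in $\{|x|\le r\}$.
\end{proof}

\begin{theorem}
If \eqref{cond} holds, and in particular under the hypothesis of
\cite[Theorem 4]{BKS}, then the semigroup of the GOY or Sabra model \eqref{shell} is
asymptotically stable. Consequently it has exactly one invariant probability measure.
\end{theorem}

\begin{proof}
Lemmas \ref{eprop}, \ref{avb} and \ref{conc} are the hypotheses of Theorem \ref{main}
with $z=0$.
\end{proof}

\end{document}
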